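# An Exact Model of Dilute Hole Pairs in the $t$-$J$ Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-leg $t$-$J$ ladder near half filling at large but fixed rung exchange $J'$, and prove that its hole pairs behave as impenetrable bosons. A convergent unitary transformation gives a model of hole pairs in which nothing is fitted or truncated. From it we obtain the ground state energy through fourth order in the doping $\delta$, uniformly from one pair to the thermodynamic limit. The Luttinger liquid parameter of a ring with a fixed number of pairs is $K_\rho=1-2a\delta+o(\delta)$, where $a$ is the scattering length of two pairs. On the scale of the pair spacing, the density and pairing correlations converge to those of the Tonks-Girardeau gas, with exponents given by $K_\rho=1$. The law for $K_\rho$ also holds in the repulsive boson model fitted to the isotropic ladder.

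## I. Introduction

The two-leg ladder is one of the simplest systems in which holes doped into a spin liquid form pairs [1]. It is expected to be a Luther-Emery liquid, with pairing correlations decaying as $r^{-1/(2K_\rho)}$ and charge density wave correlations as $r^{-2K_\rho}$. Field theory predicts $K_\rho\to1$ at half filling [2]. For large $J'$, Troyer, Tsunetsugu and Rice [3] obtained an XXZ chain by stopping perturbation theory at second order. Siller, Troyer, Rice and White [4] fitted a hard core boson model to DMRG density profiles, and found $K_\rho=1+O(\delta)$ by diagonalizing it for two to four bosons. Later DMRG work measured $K_\rho$ directly [5]. For dilute elementary bosons, Affleck and coworkers [6] gave a nonrigorous derivation of $K_\rho\simeq1-2a\delta$.

The rigorous results known to us concern particles without inner structure. Agerskov, Reuvers and Solovej [7] proved the scattering length correction to the energy of continuum gases with a repulsive pair potential. Bonetto and Mastropietro [8] treated weakly interacting spinless fermions near a band edge. Neither result applies to the ladder. Its pairs break up virtually and its spin background fluctuates. The induced interactions involve any number of pairs, have either sign, and are as large as the pair hopping. In this paper we prove the dilute gas laws for the electronic model itself.

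The Hamiltonian on a ring of $L$ rungs, with double occupancy excluded, is

$$
\begin{aligned}
H_{tJ}={}&-t\sum_{x,j,\sigma}(c^\dagger_{xj\sigma}c_{x+1,j\sigma}+{\rm h.c.})-t'\sum_{x,\sigma}(c^\dagger_{x1\sigma}c_{x2\sigma}+{\rm h.c.})\\
&+J\sum_{x,j}\big(\mathbf S_{xj}\cdot\mathbf S_{x+1,j}-\tfrac14n_{xj}n_{x+1,j}\big)+J'\sum_x\big(\mathbf S_{x1}\cdot\mathbf S_{x2}-\tfrac14n_{x1}n_{x2}\big).
\end{aligned}\tag{1}
$$

Let $q_x$, the *charge*, be half the number of holes on rung $x$. Let $B_x^\dagger$ be the singlet pair field, which turns a singlet rung into an empty one. We write $E(N,L,\Phi)$ for the ground state energy with $2N$ holes and a flux that gives a pair the boundary phase $\Phi$. The doping is $\delta=N/L$. We fix $\eta>0$ and assume

$$
0<t\le\lambda_0J',\qquad |t'|\le \frac{J'}4,\qquad 0\le J\le(8-\eta)t_0,\qquad t_0=\frac{2t^2}{J'-4t'^2/J'} .\tag{2}
$$

**Theorem.** There is a $\lambda_0(\eta)>0$ such that, under (2), the following holds with constants $e_0,\mu,t^*,a,Z$ that depend only on the couplings.

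(i) As $\delta\to0$, uniformly in $N\ge1$ and $|\Phi|\le\pi/2$,

$$
E=e_0L+\mu N+t^*\Big[\frac{\pi^2N(N^2-1)}{3L^2}(1+2a\delta)+\frac{N\Phi^2}{L^2}\Big]+o(L\delta^4),\tag{3}
$$

where

$$
t^*=t_0\,[1+O(t/J')],\qquad a=\frac{4t_0-J}{8t_0-J}+O(t/J').\tag{4}
$$

(ii) Define $K_\rho$ from second differences of $E$, as in Ref. [4]. For fixed $N\ge2$ and $L\to\infty$,

$$
K_\rho\equiv\pi\big(\partial_\Phi^2E/\partial_N^2E\big)^{1/2}=1-2a\delta+o(\delta).\tag{5}
$$

(iii) Let $\Phi=0$, $\delta\to0$, $N\to\infty$ and $r\delta\to s\in(0,\infty)$. The thermodynamic limit may be taken first. In any ground state of definite momentum,

$$
\delta^{-2}\langle q_xq_{x+r}\rangle\to1-\mathcal S(s)^2,\qquad \mathcal S(s)=\frac{\sin\pi s}{\pi s},\tag{6}
$$

$$
\delta^{-1}\langle B_x^\dagger B_{x+r}\rangle\to Z\varrho(s),\qquad Z=1+O(t/J').\tag{7}
$$

Here $\varrho$ is Lenard's density matrix of impenetrable bosons [9],

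$$
\varrho(s)=\sum_{n\ge0}\frac{(-2)^n}{n!}\int_{[0,s]^n}\det\big[\mathcal S(x_i-y_j)\big]_{i,j=0}^n\,d^nz,\tag{8}
$$

with $x_0=0$, $y_0=s$ and $x_i=y_i=z_i$ for $i\ge1$.

We set $J'=1$ and $\lambda=t$. Constants $C,c>0$ never depend on $N$, $L$ or $\Phi$. In estimates that display $\lambda$ they do not depend on $\lambda$ either.

## II. The dressing of a hole pair

In this section we absorb the virtual fluctuations of the undoped ladder and of a single pair into a unitary transformation. Decoupling only the vacuum and the one-particle states is an idea of Fischer, Duffe and Uhrig [10]. We make it convergent by an iteration of the kind used in Ref. [11].

### A. Rung states

We add half the electron number to (1), which only shifts $e_0$ and $\mu$. The singlet $\mathsf s$ and the hole pair $\mathsf h$ then have energy zero. The other seven rung states, which we call *defects*, have energies $\frac12\pm t'$ or $1$, all at least $\frac14$. Let $d_x$ project on the defects of rung $x$, and let $N_x=B_x^\dagger B_x$. Holding the bounded ratio $J/\lambda^2$ fixed, we have

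$$H_{tJ}=H_0+\lambda V_1+\lambda^2V_2,$$

where the three terms are the rung energy, the leg hopping and the leg exchange.

A Jordan-Wigner transformation makes this a real nearest neighbor Hamiltonian on a chain with nine states per site. At the boundary it shifts the electron phase by $\pi$, which leaves $e^{i\Phi}$ unchanged. We put the flux into the boundary condition, so that $B_{x+L}=e^{i\Phi}B_x$.

A configuration is *simple* if it contains no defect and at most one pair. A charge conserving operator on an interval $X$ is a *collision operator* if it and its adjoint annihilate all simple states of $X$.

### B. The transformation

Every local operator has a unique expansion in monomials $m=\bigotimes_x|\alpha_x\rangle\langle\beta_x|$, where $(\alpha_x,\beta_x)\ne(\mathsf s,\mathsf s)$ on the support of $m$. Charge conserving monomials are of three kinds:

- If $\alpha$ and $\beta$ are both simple, $m$ is the identity or $B_x^\dagger B_y$.
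- If neither is simple, $m$ is a collision operator.
- If exactly one is simple, we call $m$ *mixing*.

We shall remove the mixing monomials. Let $|m|$ be the size of the support, and ${\rm len}(m)$ the size of the smallest interval containing it. For a translation invariant sum $A=\sum A_mm$ put

$$
\|A\|_\theta=\sum_{m\ {\rm modulo\ translations}}|A_m|\,9^{|m|}e^{\theta\,{\rm len}(m)}.\tag{9}
$$

Let $\|A\|'_\theta$ contain an additional factor ${\rm len}(m)$. The weight $9^{|m|}$ is submultiplicative, because $|\mathsf s\rangle\langle\mathsf s|=1-\sum_{\alpha\ne\mathsf s}|\alpha\rangle\langle\alpha|$ has weight $73<9^2$. Two monomials overlap in at most ${\rm len}(m)+{\rm len}(m')$ relative positions. Hence

$$
\|[A,A']\|_{\theta-\zeta}\le\zeta^{-1}\|A\|_\theta\|A'\|_\theta .\tag{10}
$$

The nonsimple side of a mixing monomial has charge at most 1. It therefore contains $d\ge1$ defects, and $|m|\le d+2\le3d$. Moreover $[H_0,m]=E_mm$ with $|E_m|\ge d/4$. The number of overlapping positions is also at most $|m|\,{\rm len}(m')$. For a sum $S$ of mixing monomials we thus have, with no loss in $\theta$,

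$$
\|S\|_\theta\le4\|[S,H_0]\|_\theta,\qquad \|[S,V]\|_\theta\le24\,\|[S,H_0]\|_\theta\,\|V\|'_\theta .\tag{11}
$$

Suppose $\|V\|'_\theta\le1/48$, and let $p=\|V^{\rm mix}\|_\theta$ be the norm of the mixing part. By (11), a Neumann series solves

$$
[S,H_0]+[S,V]^{\rm mix}=-V^{\rm mix}\tag{12}
$$

for a unique mixing $S$, with $\|S\|_\theta\le8p$ and $\|[S,H_0+V]\|_\theta\le3p$. Now

$$e^{{\rm ad}S}(H_0+V)=H_0+V+[S,H_0+V]+\sum_{k\ge1}\frac{({\rm ad}S)^k[S,H_0+V]}{(k+1)!},$$

and only the last sum has a mixing part. Apply (10) $k$ times, each with loss $\zeta/(2k)$. For $p\le c\zeta$ this bounds the sum by $Cp^2/\zeta$ in $\|\cdot\|_{\theta-\zeta/2}$. The whole change of $V$ is at most $Cp/\zeta$ in $\|\cdot\|_{\theta-\zeta}$ and in $\|\cdot\|'_{\theta-\zeta}$.

We iterate from $\theta=2$ with $\zeta_n=2^{-n-1}$. Then $p_0=O(\lambda)$ and $p_{n+1}\le C2^np_n^2$, so $2^np_n\le(C\lambda)^{2^n}$. For small $\lambda$ all the conditions persist. The iteration converges in $\|\cdot\|_1$ to a Hamiltonian $\tilde H$ without mixing monomials. The convergence is uniform for complex $\lambda$ in a disc, so $\tilde H$ is analytic in $\lambda$. For real $\lambda$ each $S_n$ is real and anti-Hermitian.

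On a ring we keep the monomials with ${\rm len}(m)\le L/2$. This preserves commutators up to an operator of norm $Ce^{-cL}\|A\|_1\|A'\|_1$, since only pairs of monomials of total length above $L/2$ are affected. Duhamel's formula and $\sum_n\|S_n\|_1<\infty$ then give

$$
UH_{tJ}U^\dagger=\tilde H+O(e^{-cL}),\qquad U=\cdots e^{S_1}e^{S_0}.\tag{13}
$$

The unitary $U$ commutes with translations and with the total charge.

The estimate (10) also holds when $A'$ is anchored at a rung $x$. In that case we sum (9) over all monomials and require the interval defining ${\rm len}(m)$ to contain $x$. Thus $Uq_xU^\dagger$ and $UB_xU^\dagger$ have exponentially decaying expansions, independent of $L$ up to $O(e^{-cL})$. They differ from $q_x$ and $B_x$ by $O(\lambda)$ in this norm.

### C. The lowest orders

The first order term of $\tilde H$ is $\lambda(V_1-V_1^{\rm mix})$. Since $V_1$ annihilates the bond states $\mathsf{ss}$ and $\mathsf{hh}$, all these monomials have defects on both sides.

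The monomials without defects are fixed by the matrix elements between defect-free states. At second order these are the elements of $\lambda^2(V_2-V_1H_0^{-1}V_1)$. Hopping sends $\mathsf{sh}$ and $\mathsf{hs}$ to the same vector. This vector has weight $t^2$ at each of the energies $1\pm2t'$. Each bond therefore contributes

$$-t_0\big(|\mathsf{sh}\rangle+|\mathsf{hs}\rangle\big)\big(\langle\mathsf{sh}|+\langle\mathsf{hs}|\big)-\tfrac J2|\mathsf{ss}\rangle\langle\mathsf{ss}| .$$

Up to a constant and a multiple of $N_x+N_{x+1}$, this is the XXZ term of Ref. [3],

$$
t_0\big[(B_{x+1}-B_x)^\dagger(B_{x+1}-B_x)+2\Delta N_xN_{x+1}\big],\qquad\Delta=1-\frac J{4t_0}.\tag{14}
$$

Condition (2) gives $1+\Delta\ge\eta/4$.

## III. An exact model for hole pairs

We now write $\tilde H$ as a sum of positive local terms. The number of pairs is not conserved, so we fermionize them with a string built from the charge:

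$$f_x=\exp\Big(i\pi\sum_{1\le y<x}q_y\Big)B_x .$$

These operators obey

$$
\{f_x,f_y\}=0,\qquad\{f_x,f_y^\dagger\}=\delta_{xy}(1-d_x),\qquad[d_x,f_y]=0.\tag{15}
$$

In particular $\|\sum u_xf_x\|^2\le\sum|u_x|^2$. The product $f_x^\dagger f_y$ acts only on the interval between $x$ and $y$, and we define it on all intervals by translation.

With $\nabla f_x=f_{x+1}-f_x$, define for an interval $X$

$$
R^\lambda_X=\lambda^2\sum_{\{x,x+1\}\subset X}(\nabla f_x)^\dagger\nabla f_x+\sum_{x\in X}d_x,\qquad R_X=R_X^1.\tag{16}
$$

Let $\Pi_X$ project on the states without defects in $X$. On these states $R_X$ describes free fermions with Neumann boundary conditions, and on the others $R_X\ge1$. Its kernel is spanned by the all-singlet state $|0\rangle$ and by $|W\rangle=|X|^{-1/2}\sum_{x\in X}B_x^\dagger|0\rangle$. If $P_X$ projects on this kernel, the Neumann gap gives

$$
1-P_X\le|X|^2R_X .\tag{17}
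$$

Call a Hermitian operator on $X$ *regular* if it equals $T_X+Q_X$, where $Q_X$ is a collision operator and $T_X=\sum\tau_X(x,y)f_x^\dagger f_y$. Here the matrix $\tau_X$ must be real and symmetric, with vanishing row sums. A regular operator annihilates $|0\rangle$ and $|W\rangle$. Decompositions into such annihilators are also studied in Ref. [12].

We claim that, for suitable $e_0$ and $\mu$,

$$H\equiv\tilde H-e_0L-\mu\sum_xq_x=\sum_{|X|\ge2}h_X$$

is a translation invariant sum with three properties:

**(a)** $h_X=T_X+Q_X$ is regular, and $\|T_X\|+\|Q_X\|\le Ce^{-c|X|}$.

**(b)** $h_X\ge0$.

**(c)** $h_b\ge cR_b$ on every bond $b$.

To see this, choose $e_0$ to cancel the constant. Choose $\mu=O(\lambda^2)$ so that the one-pair monomials combine into $\sum_{x,r}\tau_r(B_{x+r}-B_x)^\dagger(B_{x+r}-B_x)$. These terms are regular, since replacing $B$ by $f$ changes them by a collision operator. All remaining terms, including $\mu(q_x-N_x)$, are collision operators.

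We share on-site terms equally between adjacent bonds. Then

$$
H=\sum_bh_b^0+\sum_Xw_X ,\tag{18}
$$

where $h_b^0$ is (14) plus half the energy of the two rungs. The $w_X$ are regular. By Sec. II C and analyticity,

$$
\|w_X\|\le C\lambda e^{-|X|},\qquad\|w_X\Pi_X\|\le C\lambda^2e^{-|X|},\qquad\|\Pi_Xw_X\Pi_X\|\le C\lambda^3e^{-|X|}.\tag{19}
$$

Since $2N_xN_{x+1}\le(\nabla f_x)^\dagger\nabla f_x$ and $1+\Delta\ge\eta/4$, we have $h^0_b\ge cR^\lambda_b$. Since $w_XP_X=0$,

$$
|\langle\psi|w_X|\psi\rangle|\le C\lambda e^{-|X|}\big(\|(1-\Pi_X)\psi\|+\lambda\|(\Pi_X-P_X)\psi\|\big)^2\le\gamma_X\sum_{b\subset X}\langle\psi|R_b^\lambda|\psi\rangle,\tag{20}
$$

with $\gamma_X=C\lambda|X|^2e^{-|X|}$. Add $\gamma_X\sum_{b\subset X}R_b^\lambda$ to each $w_X$ and subtract the same amount from the bond terms. Each bond loses only $O(\lambda)R_b^\lambda$. For small $\lambda$ this proves (a)–(c).

On a ring we keep $|X|\le L/2$. The resulting errors $O(e^{-cL})$ are negligible in (3).

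## IV. The parameters of the model

In this section we define $t^*$ and $a$, evaluate them to leading order, and relate $a$ to a problem on a finite block.

### A. The pair hopping $t^*$

Write $T=\sum T_X$ and $Q=\sum Q_X$. A single pair moves under $T$ with an even, analytic dispersion. Since the row sums vanish,

$$
\omega(k)=t^*k^2+O(k^4),\qquad t^*=\sum_{r\ge2}\langle\xi|\tau_{[1,r]}|\xi\rangle,\qquad\xi(x)=x.\tag{21}
$$

Properties (b) and (c) give $t^*>0$. Equations (18) and (19) give $t^*=t_0+O(\lambda^3)$.

### B. The scattering length $a$

Consider the configurations of the infinite chain with charge 2 and finitely many nonsinglet rungs. Let $\varphi$ be a translation invariant function on them. We call $\varphi$ *finite* if its support consists of finitely many translation classes. Its energy per rung is the form $H(\varphi,\varphi')=\sum_r\langle\varphi|h_{[1,r]}|\varphi'\rangle$, and the forms $T$ and $Q$ are defined likewise.

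Let $\varphi(r)$ be the amplitude for two pairs at distance $r$ without defects, with $\varphi(0)=0$. Then

$$
R(\varphi)\equiv\langle\varphi|(\nabla f_1)^\dagger\nabla f_1+d_1|\varphi\rangle=2\sum_{r\ge0}|\varphi(r+1)-\varphi(r)|^2+R_d(\varphi).\tag{22}
$$

Here $R_d$ is comparable to the sum of $|\varphi(\alpha)|^2$ over translation classes, weighted by the number of defects in $\alpha$. Finite functions are dense among those with $R(\varphi)<\infty$. For $R_d$ this follows by truncation. For the first term it holds because finite sequences with zero sum are dense in $\ell^2$.

Let $F$ be the free zero energy solution: $F(r)=r$, and $F=0$ on configurations with defects. It satisfies $TF=0$. By (a)–(c) and (17),

$$cR(\varphi)\le H(\varphi,\varphi)\le CR(\varphi),\qquad|Q(\varphi,F)|\le CR(\varphi)^{1/2}.$$

We may therefore define $a$ by

$$
2t^*a=\inf_{R(\varphi)<\infty}\mathcal E(\varphi),\qquad\mathcal E(\varphi)=T(\varphi,\varphi)+Q(F+\varphi,F+\varphi).\tag{23}
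$$

The infimum is finite, and it is unchanged if only finite $\varphi$ are allowed.

If the $w_X$ are omitted, the defects decouple and

$$\mathcal E=2t_0\sum_{r\ge0}|\varphi(r+1)-\varphi(r)|^2+2\Delta t_0|1+\varphi(1)|^2 .$$

The minimum is $2t_0a_0$ with $a_0=\Delta/(1+\Delta)$. It is attained at $F+\varphi=r-a_0$, so $a_0$ is the usual scattering length.

By (19) and (20), the $w_X$ change $\mathcal E$ by at most $C\lambda[\lambda^2+R^\lambda(\varphi)]$, where $R^\lambda$ is weighted as in (16). Near-minimizers have $R^\lambda(\varphi)=O(\lambda^2)$, so the infimum changes by $O(\lambda^3)$. This proves (4).

### C. Two pairs on a finite block

On the block $I=[1,\ell]$ put

$$
H_I=\sum_{X\subset I}\frac{h_X}{\ell-|X|+1}\ \ge\ \frac c\ell R_I .\tag{24}
$$

Let $T_I$, $Q_I$ and $\tau_I$ denote the sums with the same weights. Let $g_\ell$ be the minimum of

$$\langle\varphi|T_I|\varphi\rangle+\langle F+\varphi|Q_I|F+\varphi\rangle=\langle\varphi|H_I|\varphi\rangle+2\,{\rm Re}\langle\varphi|Q_I|F\rangle+\langle F|Q_I|F\rangle$$

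over all charge 2 states $\varphi$ of the block. We show that

$$
|g_\ell|\le C,\qquad\liminf_{\ell\to\infty}g_\ell\ge2t^*a.\tag{25}
$$

By (17) and the Schwarz inequality, the intervals of length $r$ contribute at most $Ce^{-cr}(\langle\varphi|R_I|\varphi\rangle/\ell)^{1/2}$ to the linear term. Comparing with $\varphi=0$, we find that $|g_\ell|\le C$ and that the minimizer $\varphi_\ell$ obeys $\langle\varphi_\ell|R_I|\varphi_\ell\rangle\le C\ell$.

Extend $\varphi_\ell$ by zero. For each configuration $\alpha$, (17) gives $\sum_x|\varphi_\ell(\alpha+x)|^2\le C_\alpha\ell$. The averages $\ell^{-1}\sum_x\varphi_\ell(\alpha+x)$ are thus bounded, and omitting a bounded number of terms changes them by $O(\ell^{-1/2})$. Along a subsequence that realizes the $\liminf$, they converge for every $\alpha$ to a translation invariant $\varphi$.

The quadratic term is a sum of nonnegative contributions, one for each $X$ and each configuration outside $X$. Keep those with $|X|\le r_0$ and with all nonsinglet rungs within distance $r_0$ of $X$. By convexity, averaging the amplitudes over the position of $X$ can only lower their sum. Letting $\ell\to\infty$ and then $r_0\to\infty$ gives

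$$\liminf\langle\varphi_\ell|H_I|\varphi_\ell\rangle\ge H(\varphi,\varphi).$$

In particular $R(\varphi)<\infty$. The other two terms converge by dominated convergence. Hence $\liminf g_\ell\ge\mathcal E(\varphi)$, which proves (25).

## V. The ground state energy

From here on $E$ denotes the ground state energy of $H$. The total string equals $(-1)^N$ even when defects are present. In a state of definite momentum, $\langle f_x^\dagger f_y\rangle$ is therefore diagonal in the modes

$$f_k=L^{-1/2}\sum_xe^{-ikx}f_x,\qquad e^{ikL}=(-1)^{N-1}e^{i\Phi},\quad -\pi<k\le\pi .$$

The Fermi sea $\mathcal F$ consists of the $N$ momenta with $|k|<k_F=\pi\delta$. For $|\Phi|\le\pi/2$, every momentum is at least $\pi/(2L)$ away from $\pm k_F$.

Let $\Omega$ be the defect-free Slater determinant that fills $\mathcal F$. Then $T\Omega=E_F\Omega$, and

$$
\begin{aligned}
E_F&=t^*\Big[\frac{\pi^2N(N^2-1)}{3L^2}+\frac{N\Phi^2}{L^2}\Big]+O(L\delta^5),\\
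p_2\equiv\langle N_1N_2\rangle_\Omega&=\frac1{L^2}\sum_{k,k'\in\mathcal F}[1-\cos(k-k')]=\frac{\pi^2N^2(N^2-1)}{3L^4}+O(\delta^6).
\end{aligned}\tag{26}
$$

Equation (3) is thus equivalent to

$$
E=E_F+2t^*a\,Lp_2+o(L\delta^4).\tag{27}
$$

### A. Upper bound

We first evaluate a collision operator $O$ on an interval $Y$ in the state $\Omega$. We have $\langle N_xN_y\rangle_\Omega\le C|x-y|^2\delta^4$. By Fischer's determinant inequality, the probability that disjoint sets of sites are all occupied is at most the product of their probabilities. Three pairs in $Y$ therefore have probability at most $C|Y|^C\delta^5$.

Taylor expansion of $e^{ikx}$ for $k\in\mathcal F$ gives, for $x,y,z\in Y$,

$$f_xf_y\Omega=(y-x)f_zf_{z+1}\Omega+O(|Y|^C\delta^3).$$

This determines the two-pair block of the reduced density matrix on $Y$, and so

$$
\langle O\rangle_\Omega=p_2\langle F|O|F\rangle+O\big(\|O\|\,|Y|^C\delta^5\big).\tag{28}
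$$

For collision operators $O_i$ on disjoint intervals $Y_i$, Fischer's inequality bounds $|\langle\prod O_i\rangle_\Omega|$ by $\prod C\|O_i\||Y_i|^4\delta^4$.

Fix a finite $\varphi$, and let $\varphi_z$ be the part whose leftmost nonsinglet rung is $z$. On an interval $[z,z+r]$ large enough to contain it, define the collision operator

$$M_z=|\varphi_z\rangle\langle\mathsf{hhs}\cdots\mathsf s| .$$

The sum $M=\sum_zM_z$ satisfies $MF=\varphi$. For the trial state $\Psi=(1+M)\Omega$ we have exactly

$$
\langle\Psi|H-E_F|\Psi\rangle=\big\langle(1+M^\dagger)Q(1+M)+M^\dagger[T,M]\big\rangle_\Omega .\tag{29}
$$

Expand the right side into products of the collision operators $Q_X$, $M_z$, $M_z^\dagger$ and $[T_X,M_z]$. Group the factors into clusters of overlapping intervals. Each cluster is again a collision operator.

Terms with several clusters vanish in the two-pair state $F$. By (28) and $[T,M]F=T\varphi$, the terms with one cluster therefore sum to $Lp_2\mathcal E(\varphi)+O(L\delta^5)$. When $L\delta^4\le1$, the other terms contribute $O(L^2\delta^8)$, and likewise $\|\Psi\|^2=1+O(L\delta^4)$. For $L\le C\delta^{-7/2}$ we obtain

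$$
E\le E_F+Lp_2\,\mathcal E(\varphi)+C_\varphi L\delta^{9/2}.\tag{30}
$$

A longer ring is cut into pieces, as in Ref. [7]. We take lengths $L_i$ of order $\delta^{-7/2}$ and charges within 1 of $\delta L_i$. On each piece we use the trial state of a ring of length $L_i$.

By (b), dropping the terms that close a small ring lowers the energy. By (c) and (30), a given rung is nonsinglet with probability $O(\delta)$. Since $h_X|0\rangle=0$, the terms that cross a cut cost $O(\delta)$, and rounding the charges costs $O(\delta^2)$ per piece. These costs total $O(L\delta^{9/2})$, so (30) holds for all $L$. Taking $\delta\to0$ and then minimizing over $\varphi$ proves the upper bound in (27).

### B. Lower bound

Let $\psi$ be a ground state of definite momentum, and let $\nu_k=\langle f_k^\dagger f_k\rangle\in[0,1]$. The upper bound and (c) give

$$
\|\nabla f_x\psi\|^2+\langle d_x\rangle\le C\delta^3,\qquad\sum_kk^2\nu_k\le CL\delta^3,\qquad\sum_k\nu_k=N+O(L\delta^3).\tag{31}
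$$

Take $\ell=\lceil\ln^2\delta\rceil$. By (b) and translation invariance, $E\ge L\langle H_I\rangle$. We shall bound $H_I$ by the kinetic energy at low momenta plus a soft interaction. This step plays the role of Dyson's lemma in the form of Ref. [13].

**Completing a square.** Put $u=\tau_I\xi$ and $A=\sum_{x\in I}u_xf_x$. Then $u$ is real, $\sum u_x=0$, and

$$t_\ell\equiv\sum_xxu_x=t^*+O(e^{-c\ell}).$$

The operator $A$ annihilates the kernel of $H_I$, which is spanned by $|0\rangle$ and $|W\rangle$. Hence $\Gamma=AH_I^{-1}A^\dagger$ is well defined, and $\|\Gamma\|\le\ell^C$ by (17) and (24). For any operator $G$, expanding $\|H_I^{1/2}\psi-H_I^{-1/2}A^\dagger G\psi\|^2\ge0$ gives

$$
\langle H_I\rangle\ge2\,{\rm Re}\langle A^\dagger G\rangle-\langle G^\dagger\Gamma G\rangle .\tag{32}
$$

We need $\Gamma$ precisely only on $|0\rangle$ and $|W\rangle$. On one-pair states $H_I$ acts as $\tau_I$, so $\Gamma|0\rangle=t_\ell|0\rangle$. The state $F$ is the Slater determinant of the functions $1$ and $\xi$. Therefore $T_IF=-\sqrt\ell\,A^\dagger|W\rangle$ and $\langle F|T_I|F\rangle=\ell t_\ell$. Substituting $\chi=F+\varphi$, we find

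$$\ell\,\langle W|\Gamma|W\rangle=\max_\chi\big[2\,{\rm Re}\langle\chi|T_I|F\rangle-\langle\chi|H_I|\chi\rangle\big]=\ell t_\ell-g_\ell .$$

Let $N_I=\sum_{x\in I}N_x$. The operator $\Gamma-t_\ell+g_\ell N_I/\ell$ annihilates $|0\rangle$ and has zero expectation in $|W\rangle$. By the Schwarz inequality it is at most $\ell^{-2}|W\rangle\langle W|+\ell^C(1-P_I)$. Thus

$$
\Gamma\le t_\ell-\frac{g_\ell-1/\ell}{\ell}N_I+\ell^CR_I .\tag{33}
$$

**The choice of $G$.** We take

$$G=L^{-1/2}\sum_k i\,\frac{e(k)}k\,f_k,\qquad e(k)=\min(k^2,4k_F^2),$$

with coefficient zero at $k=0$. Then $\|G\|^2\le C\delta^3$. By (15), $G$ anticommutes with every $f_x$ and commutes with every $d_x$. Therefore

$$\langle G^\dagger R_IG\rangle\le\|G\|^2\langle R_I\rangle\le C\ell\delta^6,\qquad\mathcal V\equiv\frac1\ell\sum_{x\in I}\|f_xG\psi\|^2\le C\delta^4 .$$

Furthermore,

$${\rm Re}\langle A^\dagger G\rangle=\frac1L\sum_k\nu_k\frac{e(k)}k\sum_xu_x\sin kx,\qquad\sum_xu_x\sin kx=t_\ell k+O(\ell^C|k|^3).$$

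Insert these relations and (33) into (32). Using $e(k)^2/k^2\le e(k)$ and (31), we obtain

$$
E\ge t^*\sum_ke(k)\nu_k+(g_\ell-1/\ell)\,L\mathcal V-\ell^CL\delta^5 .\tag{34}
$$

**Comparison with the Fermi sea.** By (31),

$$
\sum_ke(k)\nu_k-\sum_{k\in\mathcal F}k^2=\sum_k|e(k)-k_F^2|\,|\nu_k-1_{\mathcal F}(k)|+O(L\delta^5).\tag{35}
$$

Equations (25), (30) and (34) show that the sum on the right is at most $CL\delta^4$. At most $CL\delta^{3/2}$ momenta lie within $\delta^{3/2}$ of $\pm k_F$. All others have $|e(k)-k_F^2|\ge\delta^{5/2}$. Hence

$$
\sum_k|\nu_k-1_{\mathcal F}(k)|\le CN\delta^{1/2}.\tag{36}
$$

This gives an approximate Wick theorem, in the spirit of Ref. [14].

**(W)** *Consider operators $\sum_kv_kf_k$ with $|v_k|^2\le C/N$ and $\sum|v_k|^2\le C$. A product of a fixed number of them and their adjoints has the same expectation in $\psi$ and in $\Omega$, up to $o(1)$.*

To prove (W), split each factor into its parts inside and outside $\mathcal F$, and normal order with respect to $\Omega$. By (15) and (36), any part that annihilates $\Omega$ sends $\psi$ to a vector of norm $O(\delta^{1/4})$. The anticommutators differ from the canonical ones by terms $\sum_xz_xd_x$ with $\sum|z_x|\le C$. These terms commute with all factors, and by (31) they are small on $\psi$. Only the full contractions survive.

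In $\mathcal V$ we may restrict $f_x$ to $k\in\mathcal F$. By (36) and the bound on $\|G\|$, this changes $f_xG\psi$ by $o(\delta^2)$. Now (W) applies to the restricted $\delta^{-1/2}f_x$ and to $\delta^{-3/2}G$. Uniformly for $x\in I$,

$$\|f_xG\psi\|^2=\frac1{L^2}\Big[N\sum_{\mathcal F}k^2-\Big|\sum_{\mathcal F}ke^{ikx}\Big|^2\Big]+o(\delta^4)=p_2+o(\delta^4),$$

where the last step uses $\ell\delta\to0$. With (25), (34) and (35) this proves the lower bound in (27), and hence part (i).

## VI. Luttinger liquid parameter and correlations

### A. $K_\rho$ from the energy

We take second differences of (3), with step 1 in $N$ and any fixed step up to $\pi/2$ in $\Phi$. The second differences of $N(N^2-1)$ and $N^2(N^2-1)$ are $6N$ and $12N^2$. At fixed $N$, therefore,

$$\partial_N^2E=\frac{2\pi^2t^*N}{L^2}(1+4a\delta)+o(L^{-3}),\qquad\partial_\Phi^2E=\frac{2t^*N}{L^2}+o(L^{-3}).$$

This proves (5). The slope $-2a$ is the same for every $N$. It also fixes the energy per rung in the thermodynamic limit,

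$$e_0+\mu\delta+\frac{\pi^2}3t^*\delta^3(1+2a\delta)+o(\delta^4).$$

To leading order in $t/J'$, $K_\rho$ approaches 1 from below for $J<4t_0$ and from above for $4t_0<J<8t_0$.

The constant 8 in (2) cannot be increased. For fixed $J/t_0>8$ and small $\lambda$, Eqs. (18) and (19) still hold. They give a block of $N$ adjacent pairs the energy $[2t_0(1+\Delta)+O(\lambda^3)]N+O(1)$. This is negative and proportional to $N$, so (3) fails. The threshold agrees with the phase separation line of Ref. [3].

### B. Correlation functions

Let $\psi$ be $U$ applied to a ground state of (1) with definite momentum. By (13), all estimates of Sec. V B hold for $\psi$. We place $x$ and $y=x+r$ far from the end of the string, and first treat the undressed operators.

**Density.** Let $f_x^{(j)}$ be the part of $f_x$ with $|k|\le2^jk_F$. Then $\|f_x^{(j)}\|^2\le C2^j\delta$, and (31) gives $\|(f_x-f_x^{(j)})\psi\|^2\le C4^{-j}\delta$. Telescope in $j$, always moving the difference of two fields next to $\psi$. This gives, for all $x,y$,

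$$
\|(f_xf_y-f_x^{(j)}f_y^{(j)})\psi\|\le C2^{-j/2}\delta,\qquad\langle N_xN_y\rangle\le C\delta^2\quad(x\ne y).\tag{37}
$$

Apply (W) at fixed $j$ and then let $j\to\infty$. We obtain $\delta^{-2}\langle N_xN_y\rangle\to1-\mathcal S(s)^2$.

**Pairing.** The interval $X=[x,y]$ contains a defect with probability $O(\delta^2)$. We may therefore work in the range of $\Pi_X$, where the $f_z$ with $z\in X$ are canonical fermions. Let $\chi_0,\dots,\chi_r$ annihilate the Neumann modes of $X$. The mode functions are bounded by $C\delta^{1/2}$, and

$$B_x^\dagger B_y=f_x^\dagger\prod_j(1-2\chi_j^\dagger\chi_j)\,f_y,\qquad\sum_jj^2\|\chi_j\psi\|^2\le Cr^2\langle R_X\rangle\le C .$$

Remove the modes $j\ge n$ from $f_x$ and $f_y$. By the Schwarz inequality this changes $f_x\psi$ and $f_y\psi$ by at most $C(\delta/n)^{1/2}$. The truncated fields have operator norm at most $C(n\delta)^{1/2}$. They commute with the factors $j\ge n$ of the product, and these factors change $\psi$ by at most $C/n$. Dropping all modes $j\ge n$ thus changes the expectation by at most $C\delta n^{-1/2}$. The same holds in $\Omega$.

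What remains is $\delta$ times a polynomial with bounded coefficients in $n$ modes, to which (W) applies. Hence

$$\langle B_x^\dagger B_y\rangle_\psi=\langle B_x^\dagger B_y\rangle_\Omega+o(\delta).$$

In $\Omega$ we expand the string $\prod_z(1-2N_z)$ and use Wick's theorem. This gives $\delta$ times Riemann sums for the terms of (8). Hadamard's inequality justifies taking the limit term by term.

**Dressing.** We now expand the physical observables $Uq_xU^\dagger$ and $UB_xU^\dagger$ in monomials. Their coefficients decay exponentially. We may therefore suppress powers of ${\rm len}(m)$, and assume that the monomials near $x$ and near $y$ are disjoint. By (17) and (31), a given nonsimple pattern has probability $O(\delta^3)$. Also $\|(B_z-B_x)\psi\|\le C|z-x|\delta^{3/2}$.

The operator $Uq_xU^\dagger$ annihilates $|0\rangle$. Each side of each of its monomials is thus a single pair or a nonsimple pattern. By (37) and the Schwarz inequality, products involving a nonsimple side contribute $O(\delta^{5/2})$. In the other products each $B_z^\dagger B_{z'}$ can be replaced by $N_x$ or $N_y$, with the same error. The coefficients of these monomials sum to 1, because $U$ conserves the charge. This proves (6).

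The monomials $m$ of $UB_xU^\dagger$ lower the charge, so all satisfy $\|m\psi\|=O(\delta^{1/2})$. There are three cases:

- If $m$ acts on a nonsimple pattern, it contributes $O(\delta^2)$ to the correlation.
- If $m$ creates a defect at $z$, we move $d_z$ through the distant monomial onto $\psi$. This again gives $O(\delta^2)$.
- Otherwise $m=B_z$, and we replace it by $B_x$ with error $O(\delta^2)$.

The coefficients in the last case are real, and we call their sum $\sqrt Z=1+O(\lambda)$. This proves (7) and completes the proof of the theorem.

It is known [15] that $\varrho(s)\sim G_B(3/2)^4(2\pi s)^{-1/2}$ as $s\to\infty$, where $G_B$ is the Barnes function. The oscillating part of (6) is $\cos(2\pi s)/(2\pi^2s^2)$. Both exponents correspond to $K_\rho=1$, and the pairing correlations dominate.

### C. The fitted boson model

The model of Ref. [4] has bosons on the sites $\frac12\mathbb Z$, a potential $\epsilon$ on the half-integer sites, and an exponentially decaying pair potential $v$ with a hard core. We show that (5) holds for every $\epsilon$ whenever $v\ge0$. This covers the fits for $J'/t=0.35$, $0.5$, $1$ and $2$, the first of which is the isotropic ladder. The proof of (27) used only (a)–(c), for a chain whose defects have nonnegative charge.

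First replace the hard core by a finite height $v_c\ge1$. For $\epsilon=0$, the chain of $2L$ sites satisfies (a)–(c) directly.

For $\epsilon\ne0$, the Jordan-Wigner fermions have two separated bands $\omega_\pm$ with exponentially localized Wannier orbitals [16]. Let $\hat f_x$ annihilate the lower orbital, and call a cell a defect if its upper orbital is filled. The functions $[\omega_-(k)-\omega_-(0)]/(2-2\cos k)$ and $\omega_+(k)-\omega_-(0)$ are even, analytic and strictly positive. Subtracting a small $c$ and taking square roots gives

$$H_{\rm fit}-\omega_-(0)N=c\sum_x\big[(\nabla\hat f_x)^\dagger\nabla\hat f_x+d_x\big]+\sum_iA_i^\dagger A_i .$$

Each $A_i$ is exponentially localized. It is a real combination of the $\nabla\hat f_x$, a combination of upper band annihilators, or $\sqrt v$ times a product of two annihilators.

The first sum supplies (c), since $\hat f_x-f_x=\hat f_xd_x$. Truncating the $A_i$ at a large range gives positive regular terms. The differences between successive longer truncations are regular and exponentially small. By (17) they can be absorbed as after Eq. (20). Thus (3) holds, with a nondecreasing scattering length $a(v_c)$ and with $\mu,t^*$ independent of $v_c$.

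To restore the hard core, fix $N$. Let $\psi$ be the ground state at height $v_c$, and let $\Pi$ project on the allowed configurations. Using $\psi$ as a trial state at height $v_c/2$ gives

$$v_c\|(1-\Pi)\psi\|^2\le2[E(v_c)-E(v_c/2)].$$

The operator $H_{\rm fit}-E(v_c)$ annihilates $\psi$, so it has equal expectations in $\Pi\psi$ and $(1-\Pi)\psi$. Its norm is at most $C_Nv_c$. Therefore

$$0\le E(\infty)-E(v_c)\le C_N\big[a(v_c)-a(v_c/2)+o(1)\big]L^{-3}.$$

Taking $v_c=1$ shows that $a(v_c)$ is bounded, so it has a limit $a$. Letting $v_c\to\infty$ then gives (3) at fixed $N$, and with it (5).

## VII. Conclusions

At large fixed rung exchange and below the phase separation threshold, the picture of hole pairs as dilute hard core bosons follows from the $t$-$J$ Hamiltonian. Broken pairs, triplets and interactions among any number of pairs are all retained. Beyond the terms $e_0+\mu\delta$, they enter the energy through order $\delta^4$ only by way of $t^*$ and $a$. The value $K_\rho=1$ at half filling appears both in the energies and in the electronic correlation functions, and the leading correction on a ring is $-2a\delta$.

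The results have definite limits. We have not computed $\lambda_0$, so the theorem does not certify particular couplings such as $J=0.35t$. The isotropic case is covered only within the fitted model. Equation (5) is proved at fixed pair number, and the exponents are proved in the limit $\delta\to0$ with $r\delta$ fixed. The decay as $r\to\infty$ at fixed doping, and the spin gap there, are neither assumed nor proved.

## References

1. E. Dagotto and T. M. Rice, Science **271**, 618 (1996).
2. H. J. Schulz, Phys. Rev. B **59**, R2471 (1999); R. Konik, F. Lesage, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **61**, R4983 (2000).
3. M. Troyer, H. Tsunetsugu and T. M. Rice, Phys. Rev. B **53**, 251 (1996).
4. T. Siller, M. Troyer, T. M. Rice and S. R. White, *A Bosonic Model of Hole Pairs*, cond-mat/0006080.
5. S. R. White, I. Affleck and D. J. Scalapino, Phys. Rev. B **65**, 165122 (2002).
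6. J. Lou, S. Qin, T.-K. Ng, Z. Su and I. Affleck, Phys. Rev. B **62**, 3786 (2000); I. Affleck, W. Hofstetter, D. R. Nelson and U. Schollwöck, cond-mat/0408478; I. Affleck, cond-mat/0508354.
7. J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183.
8. F. Bonetto and V. Mastropietro, arXiv:1406.3580.
9. M. Girardeau, J. Math. Phys. **1**, 516 (1960); A. Lenard, J. Math. Phys. **5**, 930 (1964); **7**, 1268 (1966).
10. T. Fischer, S. Duffe and G. S. Uhrig, arXiv:0911.5007.
11. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).
12. L. Gioia, S. Moudgalya and O. I. Motrunich, arXiv:2510.24713.
13. E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).
14. G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).
15. H. G. Vaidya and C. A. Tracy, Phys. Rev. Lett. **42**, 3 (1979); T. Claeys and I. Krasovsky, arXiv:1403.3639.
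16. W. Kohn, Phys. Rev. **115**, 809 (1959).
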